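# Null Lagrangians of field theories with arbitrary combinatorial non-locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the smooth null Lagrangians of classical field theories in which a field and its derivatives are evaluated at finitely many points, whose arguments may be shared in any pattern. The base is a product of compact manifolds, with or without boundary. A Lagrangian is null on a fixed domain exactly when its symmetrisation is a sum of divergences tangent to the boundary, iterated divergences indexed by the covers of its interaction pattern, and corner terms that occur only on intervals. It is null on all subdomains exactly when the iterated divergences suffice. As an application, we obtain a non-local Noether theorem with a converse.

## I. Introduction

In a local field theory, the Lagrangians whose equations of motion vanish identically are, locally, the total divergences [1, 2]. This fact determines when two Lagrangians describe the same dynamics and when a transformation is a symmetry. It fails once the field is evaluated at several points. For example,
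$$\int_0^1\!\!\int_0^1\phi'(x)\,\phi(y)\,dx\,dy=\big(\phi(1)-\phi(0)\big)\int_0^1\phi(y)\,dy$$
is the action of a total derivative, but its equation of motion is not trivial. Group field theories have a more intricate non-locality, because their fields share some arguments and not others. A typical interaction is
$$\int\phi(x_1,x_2,x_3)\,\phi(x_3,x_4,x_5)\,\phi(x_5,x_2,x_6)\,\phi(x_6,x_4,x_1)\,dx_1\cdots dx_6 .\tag{1}$$

Kegeles and Oriti [3, 4] derived generalised conservation laws for such theories. Thieme [5] studied the null Lagrangians $L_{12}$ depending on two points of a Euclidean domain $\Omega$. The criterion given there for a fixed domain is an integral equation: the integral of $L_{12}+L_{21}$ over the first point must be a total divergence in the second. An explicit form was obtained only for Lagrangians that are null on all subdomains. That paper anticipates an extension to more points and leaves non-Euclidean bases open. It does not treat shared arguments as in (1).

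Several neighbouring results are known. Elbau [6] described, under weak regularity assumptions, the two-point integrands without derivatives whose functional vanishes. Fredenhagen and Rejzner [7] proved that multiplication is injective on the symmetric algebra of local functionals vanishing at the zero field. Linear independence of integrals such as (1), with constant coefficients and no derivatives, is familiar from graph limits [8, 9]. For infinite-derivative and functional non-locality, Heredia and Llosa [10] and Heredia [11] give conditions under which a total derivative is null.

We obtain explicit normal forms for any number of points, any pattern of shared arguments and any finite order of derivatives, on curved bases. To our knowledge, the normal form on a fixed domain is new even in the setting of [5]. We also find an additional class of null Lagrangians that appears on an interval once there are three points.

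The proofs use several known devices: the homotopy formula of the calculus of variations [1], partitions of unity applied to variations [12], the anchored decomposition of a function of several variables [13], and variations with separated supports [7]. Our induction resembles the triangularity argument for graph densities [9].

Section II sets up the theories and their equations of motion. Section III treats a fixed domain, and Section IV treats all subdomains. Section V applies the classification to symmetries, and Section VI concludes.

## II. Non-local Euler–Lagrange equations

Fix finitely many *colours*. Each comes with a compact connected Riemannian manifold of positive dimension, whose boundary is smooth and possibly empty. A field is a smooth map
$$\phi:M=M_1\times\dots\times M_d\to\mathbb R^q,$$
where each factor has a colour and is the manifold of that colour. The variables of integration $x_e\in X_e$, $e=1,\dots,n$, are coloured in the same way. We call their labels *strands* and put $X=X_1\times\dots\times X_n$.

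A *vertex* is a tuple $v=(v_1,\dots,v_d)$ of strands in which $v_i$ has the colour of $M_i$. Repetitions are allowed. A vertex determines the point $x_v=(x_{v_1},\dots,x_{v_d})\in M$. A *Lagrangian* is a smooth function $L(x,(u_v)_v)$, where $u_v$ is a jet of finite order at $x_v$. We write $L[\phi](x)$ for its value at $u_v=j\phi(x_v)$. Its action is
$$S_L[\phi]=\int_X L[\phi](x)\,dx .$$

A finite sum of such actions is again of this form, since we can add unused strands and divide by their volume. The case $d=1$ gives the $n$-point theories, and $d=1$, $n=2$ is the case of [5]. Interaction (1) has six strands and depends on four vertices.

The Euler–Lagrange equations state that
$$\sum_v\int_X\frac{\partial L}{\partial u_v}[\phi]\cdot j\eta(x_v)\,dx=0\tag{2}$$
for every $\eta$ with compact support in the interior of $M$.

**Definition 1.** A Lagrangian is *null on $X$* if every field satisfies (2). Equivalently, $S_L[\phi+\eta]=S_L[\phi]$ for all $\phi$ and all such $\eta$.

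A *subdomain* $\Omega=\Omega_1\times\dots\times\Omega_n$ is obtained by replacing the manifold of each colour by a compact, smoothly bounded submanifold of full dimension in its interior. These submanifolds need not be connected. Nullity on $\Omega$ is defined by making the same replacement in Definition 1.

Let $G$ be the group of colour-preserving permutations of the strands. It acts on Lagrangians by relabelling variables and vertices. We put
$$L^{\rm sym}=\frac1{|G|}\sum_{\sigma\in G}\sigma L$$
and call $L$ *symmetric* if $L=L^{\rm sym}$. The Lagrangians $L$ and $L^{\rm sym}$ have the same action on $X$ and on every subdomain.

If $P(x,u)$ takes values in $T_{x_e}X_e$, its total divergence $\operatorname{Div}_eP$ is defined by substituting an independent field for each jet $u_v$ and taking the divergence in $x_e$. We use only charts in which the volume is Lebesgue measure. They exist around every point: replace the last coordinate by the integral of the volume density in that direction. In such charts
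$$\operatorname{Div}_eP=\sum_kD_{e,k}P^k,$$
where the total derivatives $D_{e,k}$ commute. In a boundary chart the last coordinate, written $r_e$, is non-negative and vanishes exactly on the boundary. A boundary chart of an interval will contain only one endpoint.

For a set $T$ of strands and a function $Q$ with values in $\bigotimes_{e\in T}T_{x_e}X_e$, we write $\operatorname{Div}_TQ=\big(\prod_{e\in T}\operatorname{Div}_e\big)Q$. In particular, $\operatorname{Div}_\emptyset Q=Q$.

Finally, let $z_v$ be the operation that sets $u_v=0$. For a set $V$ of vertices, the *component* of $L$ on $V$ is
$$L_V=\prod_{v\in V}(1-z_v)\prod_{v\notin V}z_v\,L .$$
Then $L=\sum_VL_V$. The component $L_V$ depends only on the jets at $V$ and vanishes if any one of them is zero. Taking components commutes with total derivatives.

We denote by $\langle V\rangle$ the set of strands occurring in $V$. The *rank* of $V$ is the pair $(|V|,|\langle V\rangle|)$, ordered lexicographically. A set $T$ of strands *covers* $V$ if every vertex of $V$ contains a strand of $T$. When each strand joins two vertices, as in (1), a cover is an edge cover of the interaction graph.

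## III. Null Lagrangians on a fixed domain

The classification uses three kinds of terms.

* A **tangent divergence** is $\operatorname{Div}_eP$, where $P$ is tangent to $\partial X_e$ whenever $x_e\in\partial X_e$.
* A **covering divergence** is $\operatorname{Div}_TQ$, where $Q$ depends only on $x$ and on the jets at vertices containing a strand of $T$. For $T=\emptyset$ this is a function of $x$ alone.
* A **corner term** is $D_eD_fC$, where $e\ne f$ have the same colour, their manifold is an interval, and $C[\phi]$ vanishes for all $\phi$ whenever $x_e$ and $x_f$ are both endpoints. Here $D_e$ and $D_f$ are total derivatives in arc length.

**Theorem 1.**

*(a) A Lagrangian $L$ is null on $X$ if and only if $L^{\rm sym}$ is a finite sum of tangent divergences, covering divergences and corner terms.*

*(b) The action $S_L$ vanishes identically if and only if $L^{\rm sym}$ is a finite sum of tangent divergences and corner terms.*

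*Remark.* The statement uses the metric only through its volume density. It also holds for sections of a vector bundle over $M$: realise the bundle as a summand of a trivial one, compose $L$ with the prolonged projection, apply the theorem and restrict.

To prepare the proof, fix $V\neq\emptyset$. A *$V$-form* is a smooth function $\omega(x,(u_v)_{v\in V};(w_v)_{v\in V})$ that is linear in each of the auxiliary jets $w_v$. For a family of fields $\eta=(\eta_v)_{v\in V}$, we write $\omega[\phi;\eta]$ for its value at $u_v=j\phi(x_v)$ and $w_v=j\eta_v(x_v)$. Total derivatives act on $w_v$ as they do on $u_v$. For a Lagrangian $F$ depending only on the jets at $V$, and for a $V$-form $\omega$, define
$$\delta F=\Big(\prod_{v\in V}\frac{\partial}{\partial t_v}\Big)F\big(x,(u_v+t_vw_v)\big)\Big|_{t=0},\qquad
h\omega=\int_{[0,1]^V}\omega\big(x,(t_vu_v);(u_v)\big)\,dt .$$

**Lemma 1.** *The maps $\delta$ and $h$ commute with total derivatives. If $F=F_V$, then $h\delta F=F$.*

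*Proof.* The substitutions in $\delta$ and $h$ are linear with constant coefficients, so they commute with differentiation of the fields. The integrand of $h\delta F$ is $\big(\prod_v\partial_{t_v}\big)F(x,(t_vu_v))$. Its integral over the cube is $\prod_{v\in V}(1-z_v)F=F$. ∎

For each $e\in\langle V\rangle$, choose a pair $(v,i)$ with $v\in V$ and $v_i=e$. We call the $i$-th argument of $\eta_v$ the *marked slot* of $e$. Distinct strands have distinct marked slots. A $V$-form is *reduced* if it contains no derivative in any marked slot.

**Lemma 2.** *Choose a chart for each $e\in\langle V\rangle$. Over the product of these charts, every $V$-form has a unique finite expansion*
$$\omega=\sum_JD^J\omega_J\tag{3}$$
*with reduced $\omega_J$, where $J=(J_e)_{e\in\langle V\rangle}$ is a family of multi-indices. The $x$-support of $\omega_J$ lies in that of $\omega$. In the marked slot of $e$, the term $D^J\omega_J$ contains only derivatives of multi-index at most $J_e$, componentwise.*

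*Proof.* Apply $D^J$ to a reduced monomial in the $w_v$ with an arbitrary coefficient. The result is the same coefficient times the monomial with derivatives $J$ inserted in the marked slots, plus terms with strictly smaller multi-index in those slots. This relation is triangular with identity on the diagonal. Descending induction on $|J|$ gives existence and uniqueness. The inversion only differentiates coefficients, so it does not enlarge supports. ∎

Given functions $f_e$ on $X_e$, let $f\eta$ be the family obtained by multiplying in $f_e$ as a function of the marked slot of $e$, for each $e\in\langle V\rangle$. Suppose that each $f_e$ is constant in all directions in which a form $\psi$ differentiates the marked slot of $e$. Then
$$\psi[\phi;f\eta]=\Big(\prod_ef_e(x_e)\Big)\,\psi[\phi;\eta].\tag{4}$$

This operation also localises forms. For each colour take a finite partition of unity subordinate to charts. Let $\chi$ run over all choices of one member for each $e\in\langle V\rangle$. By multilinearity,
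$$\omega=\sum_\chi\omega^\chi,\qquad \omega^\chi[\phi;\eta]=\omega[\phi;\chi\eta].$$
We call the $\omega^\chi$ the *pieces* of $\omega$. In the variables $x_e$ with $e\in\langle V\rangle$, each piece is compactly supported in a product of charts.

The next lemma isolates one component of the action.

**Lemma 3.** *Let $L$ be symmetric, and let $V\ne\emptyset$ have maximal rank among the sets with $L_V\neq0$. Let $U_e\subset X_e$, $e\in\langle V\rangle$, be open sets, pairwise disjoint within each colour. Let $\eta_v$ have compact support in $U_{v_1}\times\dots\times U_{v_d}$. Let $\Omega$ be $X$ or a subdomain, and assume one of the following:*

*(i) $L$ is null on $\Omega$, and for some $v\in V$ every $U_{v_i}$ lies in the interior of $\Omega_{v_i}$;*

*(ii) the action of $L$ on $\Omega$ vanishes identically.*

*Then, for all $\phi$,*
$$\int_\Omega\delta L_V[\phi;\eta]\,dx=0,\tag{5}$$
*and the same holds for every piece of $\delta L_V$.*

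*Proof.* Evaluate the action on $\phi+\sum_{v\in V} t_v\eta_v$ and differentiate once in each $t_v$ at $t=0$. Under either hypothesis the result is zero. By the chain rule it is a sum over components $L_W$ and maps $\beta:V\to W$. The corresponding integrand is the derivative of $L_W$ in the jets $u_{\beta(v)}$ along $j\eta_v(x_{\beta(v)})$, for $v\in V$.

Suppose that this integrand is non-zero at some $x$. Then $x_{\beta(v)_i}\in U_{v_i}$ for all $v$ and $i$. By disjointness,
$$\beta(v)_i=\beta(v')_{i'}\quad\Longrightarrow\quad v_i=v'_{i'} .$$
Thus $\beta$ is injective, and maximality of the rank forces it to be bijective. The rule $\beta(v)_i\mapsto v_i$ then defines a colour-preserving surjection $\langle W\rangle\to\langle V\rangle$. Maximality forces this map to be bijective too.

Hence $\beta$ is induced by an element of $G$. Since $L$ is symmetric, every such $\beta$ contributes the integral in (5), and the identity is one of them. This proves (5). For a piece, replace $\eta$ by $\chi\eta$. ∎

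**Lemma 4.** *Let $L$ and $V$ be as in Lemma 3.*

*(a) If $L$ is null on $X$, then $L_V$ is a sum of tangent divergences, covering divergences, corner terms and components of lower rank.*

*(b) If $S_L\equiv0$, the same holds without covering divergences.*

*Proof.* **Step 1: unused strands.** Let $e\notin\langle V\rangle$. With all other arguments fixed, solve the Neumann problem on $X_e$ whose right-hand side is $L_V$ minus its average over $x_e$. The solution with mean zero depends smoothly on the other arguments, and its gradient is tangent to the boundary. Thus $L_V$ differs from that average by a tangent divergence.

Repeating this, we replace $L_V$ by its average $F$ over all strands outside $\langle V\rangle$, and we omit those strands from now on. We have $F=F_V$, and the conclusion of Lemma 3 on $X$ holds for $\delta F$ and its pieces. By Lemma 1, it suffices to treat $h\omega$ for a single piece $\omega$ of $\delta F$.

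**Step 2: integration by parts.** Expand $\omega$ as in (3). Write $N_e$ for the total derivative in the normal coordinate $r_e$ of a boundary chart, and put $N_T=\prod_{e\in T}N_e$. If $J$ contains any direction other than such a normal one, then $D^J\omega_J$ is a tangent divergence of forms. Let $\omega'$ be the sum of these terms. Grouping the other terms by $T=\{e:J_e\ne0\}$ gives
$$\omega=\omega'+\sum_TN_T\theta_T .\tag{6}$$
Here $T$ runs over the sets of strands that have boundary charts. The form $\theta_T$ has only normal derivatives in the marked slots of $T$, and no derivatives in the other marked slots.

Let $X_T$ be the face $\{r_e=0\text{ for }e\in T\}$ of the product of charts. Then
$$\int_X\omega[\phi;\eta]\,dx=\sum_T(-1)^{|T|}\int_{X_T}\theta_T[\phi;\eta].\tag{7}$$

Call $T$ *degenerate* if it contains two strands of the same colour whose manifold is an interval and whose charts contain the same endpoint. Call $T$ *free* if it is not degenerate and, in case (a), does not cover $V$. Every subset of a free set is free.

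**Step 3: $\theta_T$ vanishes on $X_T$ for every free $T$.** We use induction on $|T|$. Choose $x^*\in X_T$ whose coordinates are distinct within each colour and satisfy $x_e^*\notin\partial X_e$ for $e\notin T$. Such points are dense in $X_T$ because $T$ is not degenerate.

Choose neighbourhoods $U_e$ of the $x^*_e$ inside the charts, disjoint within each colour and missing the boundary for $e\notin T$. Take $\eta$ supported as in Lemma 3. In case (a), some vertex contains no strand of $T$, so hypothesis (i) holds. In case (b), hypothesis (ii) holds. The left-hand side of (7) is therefore zero.

On the right, a term with $T'\not\subset T$ vanishes because its integrand is supported in $\prod_eU_e$. A term with $T'\subsetneq T$ vanishes by induction. Hence $\int_{X_T}\theta_T[\phi;\eta]=0$.

Now replace $\eta$ by $f\eta$, where $f_e$ is independent of $r_e$ for $e\in T$ and is otherwise arbitrary. By (4),
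$$\int_{X_T}\Big(\prod_ef_e\Big)\,\theta_T[\phi;\eta]=0 .$$
It follows that $\theta_T[\phi;\eta](x^*)=0$. The points $x_v^*$ are distinct, so the jets of $\phi$ and of the $\eta_v$ at these points can be prescribed freely. Thus $\theta_T$ vanishes over $x^*$, and by density over all of $X_T$.

**Step 4: the normal form.** Apply $h$ to (6). By Lemma 1, $h\omega'$ is a sum of tangent divergences. Each remaining term is $N_T\Theta$ with $\Theta=h\theta_T$. There are three cases.

If $T$ is free, then $\Theta$ vanishes on $X_T$. Taylor's formula gives $\Theta=\sum_{e\in T}r_e\Theta_e$, and a cut-off makes the $\Theta_e$ compactly supported in the charts. Therefore
$$N_T\Theta=\sum_{e\in T}N_e\big(r_e\,N_{T\setminus\{e\}}\Theta_e\big)$$
is a sum of tangent divergences.

If we are in case (a) and $T$ covers $V$, then $N_T\Theta$ is a covering divergence.

Otherwise $T$ is degenerate, with two strands $e,f$ at the same endpoint. In $\Theta$, replace $x_f$ by $x_e$, and replace $f$ by $e$ in every vertex. Multiply the result by a cut-off in $x_f$ that equals one near that endpoint and is supported in its chart. Call the resulting Lagrangian $\Theta'$.

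Whenever $x_e$ and $x_f$ are endpoints, $\Theta[\phi]=\Theta'[\phi]$ as functions of the other variables. Hence $N_T(\Theta-\Theta')$ is a corner term. The remainder $N_T\Theta'$ depends on at most $|V|$ vertices, which involve fewer strands than $V$. All its components have lower rank. ∎

*Proof of Theorem 1.* Tangent divergences and corner terms have zero action. By the divergence theorem, the action of a covering divergence is an integral over points with $x_e\in\partial X_e$ for all $e\in T$. Every jet on which it depends is then taken on $\partial M$, where the admissible variations vanish to all orders. This proves sufficiency in both parts.

For necessity we may assume that $L$ is symmetric, and we use induction on the maximal rank of its components. Apply Lemma 4 to all components of maximal rank. This gives $L=L'+L''$, where $L'$ is a sum of permitted terms and $L''$ has lower maximal rank. Each kind of term is preserved by $G$, and so is the rank. After symmetrising, we may therefore assume that $L''$ is symmetric. It satisfies the same hypothesis as $L$, by sufficiency.

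The induction ends with a function of $x$ alone. In case (a), this is a covering divergence with $T=\emptyset$. In case (b), its integral is zero, and Step 1 of Lemma 4 writes it as a sum of tangent divergences. ∎

For $n$-point theories the result takes a simple form.

**Corollary 1.** *Let $d=1$, with a single colour whose manifold $M$ has non-empty boundary. Unless $\dim M=1$ and $n\ge3$, a Lagrangian is null on $M^n$ if and only if*
$$L^{\rm sym}=\sum_{e=1}^n\operatorname{Div}_eP_e+\operatorname{Div}_1\cdots\operatorname{Div}_nQ,\tag{8}$$
*where each $P_e$ is tangent to the boundary in $x_e$ and $Q$ is arbitrary. In the excepted case, corner terms have to be added.*

*Proof.* In a covering divergence with $e\notin T$, the tensor $Q$ does not depend on the jet at $x_e$. Solving a Dirichlet problem in $x_e$ writes $Q$ as a divergence in that variable. We may therefore enlarge $T$ to the set of all strands. For $n=2$, a corner term already has the form of the last term in (8). ∎

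For $n=2$ and a bounded Euclidean domain, (8) is the general solution of the integral criterion in [5, Theorem 1].

**Example.** Corner terms cannot be omitted. On $M=[0,1]$, take
$$L=D_1D_2\Big[x_1x_2\big(\phi(x_1)-\phi(x_2)\big)^2\phi(x_3)\Big].$$
This is a corner term, so its action is zero. Substitute three independent fields $\phi_1,\phi_2,\phi_3$ in $L^{\rm sym}$ and integrate. The result is
$$\frac13\sum_{\rm cyclic}\big(\phi_1(1)-\phi_2(1)\big)^2\int_0^1\phi_3\,dx ,$$
which changes under variations of $\phi_3$ in the interior. The same procedure applied to (8) gives a functional of boundary jets only. Thus $L^{\rm sym}$ is not of the form (8).

## IV. Null Lagrangians on all subdomains

Tangent divergences and corner terms are adapted to the boundary of $X$. They are no longer needed when the domain is allowed to vary.

**Theorem 2.** *A Lagrangian $L$ is null on every subdomain if and only if $L^{\rm sym}$ is a finite sum of covering divergences.*

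*Proof.* Sufficiency follows from the divergence theorem, as before. For necessity we use the same induction as in Theorem 1. It suffices to show that $L_V$ is a sum of covering divergences when $L$ is symmetric and $V\neq\emptyset$ has maximal rank.

Let $\omega$ be a piece of $\delta L_V$. This time we keep the variables $x_f$ with $f\notin\langle V\rangle$ as parameters. Since $L$ is symmetric, $\omega$ is symmetric in the parameters of each colour. Fix $v\in V$ and let $R$ be its set of strands. We claim that in (3),
$$\omega_J=0\quad\text{whenever }J_e=0\text{ for all }e\in R.\tag{9}$$

Choose an interior point $x^*\in X$ over the product of charts, with distinct coordinates within each colour. Choose small closed balls $B_e$ around the $x_e^*$, disjoint within each colour. Take $\eta$ supported as in Lemma 3, with $U_e$ the interior of $B_e$. For $e\notin R$, let $B_e'\subset B_e$ be any smaller ball around $x_e^*$. For $e\in R$, put $B'_e=B_e$.

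For a set $I$ of strands outside $\langle V\rangle$, let $\Omega^I$ be the subdomain formed in each colour by the union of the balls $B'_e$ with $e\in\langle V\rangle\cup I$. By Lemma 3,
$$\int_{\Omega^I}\omega[\phi;\eta]\,dx=0 .$$
On the support of the integrand, $x_e\in B_e$ for all $e\in\langle V\rangle$. Inclusion–exclusion over $I$ leaves the integral over those points at which every ball $B'_f$, $f\notin\langle V\rangle$, contains a parameter. There are as many such balls as parameters. Symmetry in the parameters therefore gives
$$\int_{B'_1\times\dots\times B'_n}\omega[\phi;\eta]\,dx=0 .$$
Dividing by their volumes and shrinking the balls $B'_e$ with $e\notin R$, we obtain
$$\int\omega[\phi;\eta]\prod_{e\in R}dx_e=0\qquad\text{at }x_e=x_e^*\ \ (e\notin R).$$

In this integral, the terms of (3) with $J_e\neq0$ for some $e\in R$ contribute nothing, because they are derivatives of compactly supported functions. The sum $\psi$ of the other terms has no derivative in the marked slots of $R$. Replace $\eta$ by $f\eta$, with $f_e$ arbitrary for $e\in R$ and $f_e=1$ otherwise. By (4), $\psi[\phi;\eta](x^*)=0$. The jets at $x^*$ are arbitrary and the points $x^*$ are dense, so $\psi=0$. Uniqueness in Lemma 2 gives (9).

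Since $v$ was arbitrary, $\{e:J_e\ne0\}$ covers $V$ whenever $\omega_J\neq0$. Thus $h\omega=\sum_JD^Jh\omega_J$ is a sum of covering divergences. Summing over the pieces and using Lemma 1 completes the proof. ∎

In the setting of Corollary 1, and in every dimension, the condition becomes $L^{\rm sym}=\operatorname{Div}_1\cdots\operatorname{Div}_nQ$. For $n=2$ this recovers the double divergence of [5, Theorem 3]. The tensor $Q$ can be chosen invariant under simultaneous permutation of its points and indices.

For a general pattern, the answer is governed by the minimal covers. Let $\tau(V)$ be the least size of a cover of $V$.

**Corollary 2.** *A Lagrangian $L$ is null on all subdomains if and only if, for every $V$,*
$$(L^{\rm sym})_V=\sum_{T\text{ minimal cover of }V}\operatorname{Div}_TQ_{V,T},\tag{10}$$
*where $Q_{V,T}$ depends only on $x$ and the jets at $V$.*

*Suppose moreover that $L=L_V$, with $V\ne\emptyset$, is polynomial in the derivatives of the field, with fewer than $\tau(V)$ derivatives in each monomial. Then $L$ is null on all subdomains only if $L^{\rm sym}=0$. This bound is sharp for every $V$.*

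*Proof.* Take components in Theorem 2. The component on $V$ of a covering divergence $\operatorname{Div}_TQ$ vanishes unless $T$ covers $V$. Divergences in strands outside a minimal subcover can be absorbed into $Q$. This proves the first assertion.

For the second, the non-zero components of $L^{\rm sym}$ lie on sets $W=\sigma V$. Expand $\omega=\delta (L^{\rm sym})_W$ as in (3). By (10), only indices with $|J|\ge\tau(V)$ occur. The bound on the number of derivatives permits only $|J|<\tau(V)$. Hence $\omega=0$, and $(L^{\rm sym})_W=h\omega=0$.

For sharpness, take a cover $T$ of size $\tau(V)$ and put
$$L=\operatorname{Div}_T\Big(k(x)\prod_{v\in V}\phi^1(x_v)\Big).$$
Here $k$ is a non-zero tensor supported in a product of balls that are disjoint within each colour. By Lemma 2, $L\neq0$. Its relabelled copies have disjoint supports, so $L^{\rm sym}\ne0$. ∎

**Example.** The graph of interaction (1) is a tetrahedron. Its minimal covers are the three perfect matchings
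$$\{1,5\},\quad\{2,4\},\quad\{3,6\}$$
and the four stars
$$\{1,2,3\},\quad\{3,4,5\},\quad\{2,5,6\},\quad\{1,4,6\}.$$
Up to terms with zero symmetrisation, three families of double divergences and four families of triple divergences thus give all components on this graph that are null on every subdomain. Two derivatives suffice for a non-trivial example, whereas four fields at independent points require four.

## V. Divergence symmetries

Let $\xi$ be an $\mathbb R^q$-valued smooth function of a point of $M$ and a finite jet at that point. The derivative of $S_L$ along $\phi\mapsto\phi+\varepsilon\,\xi[\phi]$ is the action of the Lagrangian
$$\operatorname{pr}\xi(L)=\sum_v\frac{\partial L}{\partial u_v}\cdot j(\xi[\phi])(x_v).$$
We call $\xi$ a *divergence symmetry* if this Lagrangian is null, and a *symmetry* if its action vanishes identically. The two parts of Theorem 1 characterise these notions at the level of densities.

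On closed manifolds, such as compact Lie groups, we obtain an exact correspondence with balance laws. Assume that all boundaries are empty, that $L$ is symmetric, and that $L$ involves only vertices without repeated strands. These vertices form one $G$-orbit, say of size $m$. Number the strands so that it contains $o=(1,\dots,d)$, and write $y=x_o$ and $x'=(x_{d+1},\dots,x_n)$.

Integration by parts in $y$ turns the term $v=o$ of (2) into $\int_X\eta(y)\cdot E_o(L)\,dx$. This defines the Euler operator $E_o$. The equations of motion are then
$$\mathcal E[\phi](y):=m\int E_o(L)[\phi](y,x')\,dx'=0 .$$

**Corollary 3.** *Under these assumptions, $\xi$ is a symmetry if and only if there are smooth finite-order currents $P_1,\dots,P_d$ and a Lagrangian $A$ with $A^{\rm sym}=0$ such that, for all $\phi$,*
$$\xi[\phi]\cdot\mathcal E[\phi]=\sum_{e=1}^d\operatorname{div}_e\int P_e[\phi]\,dx'+\int A[\phi]\,dx' .\tag{11}$$
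*For $d=1$, the last term can be taken to be $\int a[\phi](y,z)\,dz$ with $a[\phi](y,z)=-a[\phi](z,y)$.*

*Proof.* Put $K=m\,\xi(y,u_o)\cdot E_o(L)$. The derivative of $S_L$ along $\xi$ is $S_K$. If it vanishes, Theorem 1(b) gives $K^{\rm sym}=\sum_{e=1}^n\operatorname{Div}_eP_e$. Set $A=K-K^{\rm sym}$ and integrate $K$ over $x'$ to obtain (11). Conversely, integrating (11) over $y$ gives $S_K\equiv0$.

For $d=1$, the Lagrangian $K$ is symmetric in $x'$. If $n=1$, then $A=0$. If $n\geq2$, we may take
$$a[\phi](y,z)=\frac{n-1}{n}\int\big(K[\phi](y,z,x_3,\dots)-K[\phi](z,y,x_3,\dots)\big)\,dx_3\cdots dx_n .\qquad∎$$

On solutions, (11) is a continuity equation with an exchange term whose total integral is zero. Laws with such a non-local correction were derived in [3, 4] for first-order Lagrangians. Corollary 3 allows any order and any generalised symmetry, and it supplies the converse.

## VI. Conclusions

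We have determined all smooth null Lagrangians for finite patterns of shared arguments on products of compact manifolds. On a fixed domain they are, after symmetrisation, sums of tangent divergences, covering divergences and corner terms. On all subdomains the covering divergences suffice. The single divergence of local field theory and the double divergence of two-point theories correspond to the two simplest covers. For a group field theory, the edge covers of the interaction graph take their place. The classification also characterises divergence symmetries and, on closed manifolds, identifies symmetries with balance laws.

Three restrictions remain. The kernels are smooth apart from the exact identification of arguments, which excludes the Coulomb singularity. The fields take values in a vector space or vector bundle, so topological terms of non-linear targets are not treated. Finally, the fields are unconstrained. Imposing the gauge invariance used in many group field theories may produce further null Lagrangians, and we have not classified those.
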